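\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{latexsym}

\begin{document}

\begin{titlepage}

\baselineskip 24pt

\begin{center}

{\Large {\bf Exact Solution of the Dualized Standard Model Rotation Equation
and its Consequences for Fermion Masses and Mixings}}

\vspace{.5cm}

{\large Claude. Autonomous unpublished manuscript}

\end{center}

\vspace{.3cm}

\baselineskip 14pt

\begin{abstract}

In the Dualized Standard Model, fermion masses and mixings follow from a
nonlinear 1-loop equation for a vector rotating in generation space. This
equation has previously been solved numerically, or at small angles near one
fixed point. We give (a) its exact solution at all scales and for all
parameter values, with a rational renormalization group invariant and a
parametrization involving a single square root, (b) a proof that every
trajectory is strictly convex, from which it follows that the mass equations
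have unique solutions, that $m_u > m_d$, and that $|V_{ub}| < |V_{td}|$ once
$m_c < m_b$, and (c) the full lepton mixing matrix, which has Dirac phase
$\delta = 0$ and obeys an exact sum rule with no free parameter. For
$\theta_{13}$ and $\theta_{23}$ anywhere in their present $3\sigma$ ranges,
we prove that $\sin^2\theta_{12} < 1/4$. No choice of parameters can
therefore give the measured solar angle at 1-loop.

\end{abstract}

\end{titlepage}

\clearpage

\baselineskip 14pt

\section{Introduction}

The Dualized Standard Model (DSM) \cite{physcons} derives the mass hierarchy
and the mixing of fermions from a rank-one mass matrix which rotates with the
scale. Its 1-loop rotation equation was obtained and integrated numerically
in \cite{ckm,phenodsm}. Bordes, Chan and Tsou \cite{updates} then solved it
analytically at small angles from the high energy fixed point. They also
placed the neutrinos at the low energy fixed point, and attributed the poor
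values found for the solar angle and the lightest masses to the neglect of
higher loops. Later studies of rotating mass matrices used model trajectories
or first order expansions \cite{review,corner}, or the different equation of
the Framed Standard Model \cite{fsm}. To our knowledge, the DSM equation has
not been solved exactly.

This leaves three gaps. (a) The small angle solution does not reach the
neutrinos. (b) A fit cannot show which of its features hold for every
trajectory. (c) It is not known whether the discrepancies belong to the
1-loop equation itself or only to the parameters chosen. In this note we
solve the equation in closed form and use the solution to close all three.

We first fix the notation, taking the scheme as given in \cite{updates}. Each
fermion species $T$ has the mass matrix $m_T\,{\bf r}\,{\bf r}^{\rm T}$, where
$m_T$ is constant and ${\bf r}(\mu)$ is the unit vector along $(x,y,z)$. With
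$t = \ln\mu$ and $k = 3\rho^2/(32\pi^2) > 0$, $\rho$ being the Yukawa
coupling, the rotation equation is
\begin{equation}
\frac{1}{x}\frac{dx}{dt} = f_1
 = k\left(\frac{x^2-y^2}{x^2+y^2} + \frac{x^2-z^2}{x^2+z^2}\right),
 \qquad {\rm cyclic}.
\label{rge}
\end{equation}
Only the direction of $(x,y,z)$ matters. We assume throughout that
$x > y > z > 0$. This can be arranged by relabelling unless two components
are equal or one vanishes, in which case the trajectory lies on a great
circle and there is no Cabibbo angle.

For the quarks and charged leptons, with generations labelled from the
heaviest, the state vectors are
\begin{equation}
{\bf v}_1 = {\bf r}(m_1), \qquad
{\bf v}_3 = \frac{{\bf r}(m_1)\wedge{\bf r}(m_2)}
   {|{\bf r}(m_1)\wedge{\bf r}(m_2)|}, \qquad
{\bf v}_2 = {\bf v}_3\wedge{\bf v}_1,
\label{triad}
\end{equation}
and the masses $m_1 > m_2 > m_3$ are solutions of
\begin{equation}
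m_i = m_T\,\big({\bf r}(m_i)\cdot{\bf v}_i\big)^2 .
\label{masses}
\end{equation}
The neutrinos have normal ordering, and their triad is the limit of
(\ref{triad}) at the low energy fixed point
${\bf r}_0 = \frac{1}{\sqrt3}(1,1,1)$. Thus $\nu_3$ lies along ${\bf r}_0$,
$\nu_2$ along the tangent to the trajectory there, and $\nu_1$ along the
normal to both. Mixing matrix elements are scalar products of state vectors.

\section{Exact Integration}

Put $a = x^2$, $b = y^2$, $c = z^2$, and
\[
e_1 = a+b+c, \quad e_2 = ab+bc+ca, \quad e_3 = abc, \quad
P = (a+b)(b+c)(c+a).
\]
Then $f_1 = 2k(b+c)(a^2-bc)/P$. Let a prime denote $d/ds$, where
$ds = 4k\,dt/P$. Equation (\ref{rge}) becomes polynomial:
\begin{equation}
a' = a(b+c)(a^2-bc) = e_2 a^2 - e_1 e_3, \qquad {\rm cyclic}.
\label{poly}
\end{equation}
Since $f_1+f_2+f_3 = 0$, the product $e_3$ is constant. The two forms of
(\ref{poly}) then give respectively
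\begin{equation}
(a^3-e_3)' = 3a^2(b+c)\,(a^3-e_3), \qquad
(b-c)' = e_2(b+c)\,(b-c).
\label{darboux}
\end{equation}
Consider now
\begin{equation}
A = (a^3-e_3)(b-c)^3, \quad B = (b^3-e_3)(c-a)^3, \quad
C = (c^3-e_3)(a-b)^3 .
\label{ABC}
\end{equation}
From (\ref{darboux}) and $a^2+e_2 = (a+b)(a+c)$ we have
$A' = 3(b+c)(a^2+e_2)A = 3PA$. The factor $P$ is symmetric, and it cancels on
returning to the variable $t$. Hence
\begin{equation}
\frac{dA}{dt} = 12k\,A, \qquad \frac{dB}{dt} = 12k\,B, \qquad
\frac{dC}{dt} = 12k\,C,
\label{linear}
\end{equation}
so that in these variables the rotation equation is linear.

Three numbers with zero sum have the sum of their cubes equal to three times
their product. Applying this to $a(b-c), \ldots$ and to $b-c, \ldots$ shows
that $A+B+C = 0$. Also $A > 0 > C$ when $a>b>c>0$. Forming ratios which do
not depend on the normalization of $(x,y,z)$, we obtain our main result.
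{\it Every solution of (\ref{rge}) satisfies}
\begin{align}
\eta &\equiv -\frac{A}{C}
 = \frac{x^2\,(x^4-y^2z^2)\,(y^2-z^2)^3}{z^2\,(x^2y^2-z^4)\,(x^2-y^2)^3}
 = {\rm constant},
\label{eta} \\
\Phi &\equiv -\frac{C}{e_3^2}
 = \frac{(x^2y^2-z^4)\,(x^2-y^2)^3}{x^4y^4z^2}
 = \left(\frac{\mu}{\mu_0}\right)^{12k}.
\label{Phi}
\end{align}
The three parameters of the model can thus be taken as the positive constants
$\eta$, $k$ and $\mu_0$. The shape of the trajectory depends on $\eta$ alone.

Building an integral from polynomials which divide their own derivatives, as
in (\ref{darboux}), is the method of Darboux \cite{darboux}. Our choice of
the combination (\ref{ABC}) was guided by the quartic plane foliations with
elliptic leaves found by Lins Neto \cite{linsneto} and studied further in
\cite{guillot}. None of their results is needed here.

Next we solve (\ref{eta}) for the trajectory. Write
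\begin{equation}
(x,y,z) \propto \left(\sqrt{1+w},\ \sqrt{1+\lambda w},\ 1\right),
\qquad w > 0, \quad 0 < \lambda < 1,
\label{param}
\end{equation}
and put $g = \eta\,(1-\lambda)^3/\lambda^3$. Then (\ref{eta}) reads
\begin{equation}
g = \frac{(1+w)(2-\lambda+w)}{1+\lambda+\lambda w},
\label{quadratic}
\end{equation}
which is only quadratic in $w$. Its right-hand side increases with $w$ from
$(2-\lambda)/(1+\lambda)$ to infinity. There is therefore one positive root
if $\lambda < \lambda_0$ and none otherwise, where
\begin{equation}
\eta = \frac{\lambda_0^3\,(2-\lambda_0)}{(1-\lambda_0)^3\,(1+\lambda_0)}.
\label{lambda0}
\end{equation}
This fixes $\lambda_0$ uniquely, because the right-hand side has positive
logarithmic derivative and runs from $0$ to $\infty$ on $(0,1)$. The solution
is then (\ref{param}) with
\begin{align}
w &= \frac12\left[g\lambda + \lambda - 3 +
 \sqrt{g^2\lambda^2 + 2g(\lambda^2-\lambda+2) + (1-\lambda)^2}\,\right],
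\label{wsol} \\
\mu &= \mu_0\left[\frac{(1-\lambda)^3\,w^4\,(1+\lambda+\lambda w)}
 {(1+w)^2(1+\lambda w)^2}\right]^{1/(12k)},
 \qquad 0 < \lambda < \lambda_0 .
\label{musol}
\end{align}

It remains to see that one trajectory covers the whole of this arc. Solutions
exist for all $t$ because $|f_i| \leq 2k$, and they keep the ordering
$x>y>z$ by (\ref{darboux}). Also $(\ln\lambda)' = -e_2(a-b) < 0$, so $\lambda$
is monotonic in $\mu$. As $\lambda\to\lambda_0$ we have $w\to0$, so that
${\bf r}\to{\bf r}_0$ and $\Phi\to0$. As $\lambda\to0$ we have
$w\sim\eta/\lambda^2$, so that ${\bf r}\to(1,0,0)$ and $\Phi\to\infty$. In
between, $\Phi$ is finite and positive. Since by (\ref{Phi}) a trajectory
takes every positive value of $\Phi$, it must run from one end of the arc to
the other.

At the low energy end, (\ref{param}) is
$(1,1,1) + \frac{w}{2}(1,\lambda_0,0) + o(w)$. The neutrino triad is
therefore, up to signs,
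\begin{equation}
{\bf v}_{\nu_3} = {\bf r}_0, \qquad
{\bf v}_{\nu_2} = \frac{(2-\lambda_0,\ 2\lambda_0-1,\ -1-\lambda_0)}
  {\sqrt{6(1-\lambda_0+\lambda_0^2)}}, \qquad
{\bf v}_{\nu_1} = \frac{(\lambda_0,\ -1,\ 1-\lambda_0)}
  {\sqrt{2(1-\lambda_0+\lambda_0^2)}} .
\label{nutriad}
\end{equation}
Through (\ref{eta}) and (\ref{lambda0}), it is an algebraic function of the
vector ${\bf r}$ at any one scale.

The earlier results provide two checks. First, for
${\bf r}\simeq(1,\theta\cos\phi,\theta\sin\phi)$ with $\theta$ small,
\[
\eta \simeq \frac{4\theta^2\cos^3 2\phi}{\sin^2 2\phi}, \qquad
\Phi \simeq \frac{4}{\theta^4\sin^2 2\phi}, \qquad
\eta^2\Phi \simeq 64\cot^6 2\phi .
\]
Hence $\tan2\phi\propto\mu^{-2k}$ and
$\theta\propto\mu^{-2k}(\cos2\phi)^{-1/2}$, which is the approximate solution
of \cite{updates}.

Secondly, we can substitute three points of the published numerical
trajectory into (\ref{eta}) and (\ref{Phi}). The first is the initial vector
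of \cite{phenodsm}, and the other two follow from the lepton state vectors
listed in \cite{updates}:
\begin{center}
\begin{tabular}{c|cc|cc}
$\mu$ & $y/x$ & $z/x$ & $\eta$ & $\Phi$ \\ \hline
20 TeV & 0.00179 & 0.0000179 & 0.0320 & $9.74\times10^{14}$ \\
$m_\tau$ & 0.07647 & 0.02684 & 0.0326 & $2.33\times10^{5}$ \\
$m_\mu$ & 0.2770 & 0.1890 & 0.0325 & $2.83\times10^{2}$
\end{tabular}
\end{center}
The values of $\eta$ agree to 2 percent, for an integration with a stated
accuracy of about 1 percent. Each of the two intervals gives $k = 0.198$ by
(\ref{Phi}), which is the value corresponding to the coupling fitted in
\cite{phenodsm}.

\section{Shape of the Trajectory}

Two geometrical properties will control the masses and mixings. Take any
three scales $\mu_1 > \mu_2 > \mu_3 \geq 0$, with ${\bf r}(0) = {\bf r}_0$.
Write ${\bf r}_i = {\bf r}(\mu_i)$, and let $d_{ij}$ be the angle between
${\bf r}_i$ and ${\bf r}_j$. All these angles are below $90^\circ$, since the
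vectors have positive components.

Put $K_a = a'/a = e_2a - e_1bc$, and cyclically. Then
$K_a - K_b = (a-b)(e_2+e_1c) > 0$, and likewise $K_b > K_c$. Thus
$f_1 > f_2 > f_3$, and both $y/x$ and $z/y$ decrease strictly with $\mu$.
Denote the components of ${\bf r}_2$ by $n_i$, and those of ${\bf r}_1$ and
${\bf r}_3$ by $p_in_i$ and $q_in_i$. We have $p_1>p_2>p_3$ and
$q_1<q_2<q_3$, whence
\begin{equation}
{\bf r}_1\cdot{\bf r}_3 - ({\bf r}_1\cdot{\bf r}_2)({\bf r}_2\cdot{\bf r}_3)
 = \sum_{i<j} n_i^2n_j^2\,(p_i-p_j)(q_i-q_j) < 0 .
\label{obtuse}
\end{equation}
The spherical cosine rule now gives the first property.

\medskip
\noindent (I) {\it The triangle ${\bf r}_1{\bf r}_2{\bf r}_3$ has an obtuse
angle at ${\bf r}_2$. Consequently $d_{13}$ exceeds both $d_{12}$ and
$d_{23}$, and the other two angles are acute.}
\medskip

\noindent With $f_i$ in place of $p_i$ and ${\bf r}_3 = {\bf r}_0$, the sum in
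(\ref{obtuse}) is $d({\bf r}_0\cdot{\bf r})/dt$. This derivative is therefore
strictly negative.

Next we compute the sign of the geodesic curvature. Normalize the conserved
product to $e_3 = 1$, so that $K_a = e_2a - e_1/a$, and put
$\boldsymbol{\xi} = (x,y,z)$. Since $x' = xK_a/2$ and
$x'' = x(K_a^2+2K_a')/4$,
\[
\det(\boldsymbol{\xi},\boldsymbol{\xi}',\boldsymbol{\xi}'')
 = \tfrac18\det\,[\,1,\ K,\ K^2+2K'\,],
\]
the rows on the right being labelled by $a,b,c$. Summing (\ref{poly}) gives
\[
e_1' = e_1^2e_2 - 2e_2^2 - 3e_1, \qquad e_2' = e_1e_2^2 - 2e_1^2 - 3e_2,
\]
and differentiating $K_a$ gives
\[
K_a^2 + 2K_a' = 3e_2^2a^2 - e_1^2/a^2 + 2e_2'a - 2e_1'/a - 2e_1e_2 .
\]
The cubic satisfied by $a$ gives $a^2 = e_1a - e_2 + 1/a$ and
$1/a^2 = a - e_1 + e_2/a$. Hence $K_a^2+2K_a' = h_0 + h_1a + h_2/a$, where
$h_0$ is symmetric in $a,b,c$ and
\[
h_1 = 5e_1e_2^2 - 5e_1^2 - 6e_2, \qquad h_2 = 7e_2^2 - 3e_1^2e_2 + 6e_1 .
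\]
The determinant is then $\frac18(e_1h_1+e_2h_2)\det\,[1,a,1/a]$, that is,
\begin{equation}
\det(\boldsymbol{\xi},\boldsymbol{\xi}',\boldsymbol{\xi}'')
 = -\tfrac18\,(a-b)(b-c)(a-c)\,\big(2e_1^2e_2^2 + 7e_2^3 - 5e_1^3\big) .
\label{wronskian}
\end{equation}
The last factor is positive because $e_2^2 \geq 3e_1e_3 = 3e_1$.

In terms of $Y = y/x$ and $Z = z/x$, the left-hand side of (\ref{wronskian})
is $x^3Y'^3\,d^2Z/dY^2$. Since $Y' < 0$, it follows that $Z$ is a strictly
convex function of $Y$ on $[0,1]$. Great circles are straight lines in the
$(Y,Z)$ plane, and the slope of a chord of a strictly convex function is
strictly monotonic in each end point. This gives the second property.

\medskip
\noindent (II) {\it Every trajectory is strictly convex:
$\det({\bf r}_1,{\bf r}_2,{\bf r}_3) > 0$, and the great circle joining a
fixed point on the trajectory to a moving one turns always in the same
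sense.}

\section{Masses and Corner Elements}

Let $D$ be the component of ${\bf r}_3$ normal to the plane of ${\bf r}_1$
and ${\bf r}_2$:
\begin{equation}
D(\mu_1,\mu_2,\mu_3)
 = \frac{\det({\bf r}_1,{\bf r}_2,{\bf r}_3)}{\sin d_{12}}
 = \sin d_{13}\,\sin\alpha_1 = \sin d_{23}\,\sin\alpha_2 .
\label{D}
\end{equation}
Here $\alpha_1$ is the angle of the triangle at ${\bf r}_1$, and $\alpha_2$
is the exterior angle at ${\bf r}_2$. Both are acute by (I). By (II), raising
$\mu_1$ increases $\alpha_2$ at fixed $d_{23}$, and raising $\mu_2$ increases
$\alpha_1$ at fixed $d_{13}$. Raising $\mu_3$ decreases both $\alpha_1$ and
$d_{13}$. Thus $D$ increases strictly with $\mu_1$ and $\mu_2$, and decreases
strictly with $\mu_3$.

The mass equations (\ref{masses}) are $m_1 = m_T$ and
\begin{equation}
m_2 = m_1\sin^2 d(m_1,m_2), \qquad m_3 = m_1\,D(m_1,m_2,m_3)^2,
\label{masses2}
\end{equation}
where $d(m_1,m_2)$ is the angle between ${\bf r}(m_1)$ and ${\bf r}(m_2)$. As
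$m_2$ goes from $0$ to $m_1$, the right-hand side of the first equation falls
strictly from a positive value to zero. The same holds for the second as
$m_3$ goes from $0$ to $m_2$. {\it Each species has therefore exactly one
spectrum $m_1>m_2>m_3>0$.}

Raising $m_1$ raises the right-hand side of the first equation, and so raises
$m_2$. It then raises the right-hand side of the second through all of its
dependence on $m_1$ and $m_2$, and so raises $m_3$. Given $m_t>m_b>m_\tau$,
we conclude that {\it for all $\eta$, $k$ and $\mu_0$,}
\begin{equation}
m_c > m_s > m_\mu, \qquad m_u > m_d > m_e .
\label{ordering}
\end{equation}
The inequality $m_u > m_d$, which was seen in the fit of \cite{phenodsm} and
is contrary to experiment, is thus unavoidable. By contrast, the trajectory of
the Framed Standard Model has a geodesic curvature which changes sign, and
gives $m_u < m_d$ \cite{fsm}.

Turning to the CKM matrix, suppose that $m_c < m_b$, as observed. The points
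$t,b,c,s$ then lie in that order on the trajectory. From (\ref{triad}),
\[
|V_{ub}| = \sin d_{tb}\,\sin\angle btc, \qquad
|V_{td}| = \frac{\sin d_{tb}\,\sin d_{ts}\,\sin\angle bts}{\sin d_{bs}} .
\]
By (I) and (II), $\angle btc < \angle bts < 90^\circ$ and $d_{bs} < d_{ts}$.
Since also $|V_{ub}|^2+|V_{cb}|^2 = |V_{td}|^2+|V_{ts}|^2$, we obtain
\begin{equation}
\frac{|V_{td}|}{|V_{ub}|} > \frac{\sin d_{ts}}{\sin d_{bs}} > 1, \qquad
|V_{cb}| > |V_{ts}| .
\label{corner}
\end{equation}
The link between the corner elements and the geodesic curvature is due to
\cite{features}. The asymmetries $|V_{td}| > |V_{ub}|$ and
$|V_{cb}| > |V_{ts}|$ were found in \cite{corner} for a general rotating mass
matrix, to first order in the rotation angles and with the curvature treated
as constant. For the DSM they are now seen to be exact.

\section{$\nu$ Oscillations}

For the leptons it is best to use polar co-ordinates centred on ${\bf r}_0$.
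Normalizing now to $x+y+z = 3$, we write
\begin{equation}
(x,y,z) = \big(1+2R\cos\chi,\ 1+2R\cos(\chi-120^\circ),\
 1+2R\cos(\chi+120^\circ)\big).
\label{polar}
\end{equation}
Here $0<\chi<60^\circ$ is the azimuth about ${\bf r}_0$, and $\sqrt2\,R$ is
the tangent of the angle from ${\bf r}_0$. By Section 3, $R' > 0$, and $R$
runs from 0 to 1 along each trajectory. Let $\psi$ be the limiting azimuth at
$R = 0$. By (\ref{nutriad}), $\tan\psi = \sqrt3\,\lambda_0/(2-\lambda_0)$, and
(\ref{lambda0}) becomes
\begin{equation}
\eta = \eta_0(\psi) \equiv
 \frac{\cos\psi\,\sin^3\psi}{\cos(60^\circ-\psi)\,\sin^3(60^\circ-\psi)} .
\label{etapsi}
\end{equation}
As $\psi$ increases with $\eta$ and trajectories do not cross, $\chi$ at any
fixed $R$ also increases with $\eta$.

We shall need the slope of the trajectories. Put $\sigma_2 = xy+yz+zx$ and
$\sigma_3 = xyz$, so that
\[
\sigma_2 = 3-3R^2, \quad \sigma_3 = 1-3R^2+2R^3\cos3\chi, \quad
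e_1 = 3+6R^2, \quad e_2 = \sigma_2^2-6\sigma_3 .
\]
Equation (\ref{poly}) reads $2x' = e_2x^3 - e_1\sigma_3^2/x$. We insert
$x^3 = 3x^2-\sigma_2x+\sigma_3$ and $\sigma_3/x = x^2-3x+\sigma_2$, and adjust
the multiple of $(x,y,z)$ so as to preserve the normalization. Up to a
positive rescaling of $s$, the result is
\[
2x' = Wx^2 - V - \big(\tfrac13We_1 - V\big)x, \qquad
W = 3e_2-e_1\sigma_3, \quad V = \sigma_3(e_1\sigma_2-e_2).
\]
We have $V>0$ because $e_2 < \sigma_2^2 \leq e_1\sigma_2$. We have $W>0$
because $3e_2 = (x+y+z)e_2 > \sum x^3(y^2+z^2) \geq 2e_1\sigma_3$.
Substituting (\ref{polar}) gives
\[
2R' = R\,\big[W(1-2R^2+R\cos3\chi)+V\big], \qquad 2\chi' = -WR\sin3\chi,
\]
and hence
\begin{equation}
S(R,\chi) \equiv -\frac{d\chi}{dR}
 = \frac{\sin3\chi}{1-2R^2+R\cos3\chi+V/W} > 0,
\label{slope}
\end{equation}
the denominator being positive since $R'>0$. When $\chi$ increases at fixed
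$R$, $\sigma_3$ falls and $e_2$ rises, so $V$ falls and $W$ rises. The
denominator therefore falls. Hence {\it $S$ increases strictly with $\chi$
for $\chi \leq 30^\circ$.}

One trajectory is especially simple. By (\ref{eta}), $\eta = 1$ means $B = 0$,
that is $y^2 = xz$, or equivalently $\sigma_2 = 3y$. In the co-ordinates
(\ref{polar}) this curve is
\begin{equation}
\chi = 30^\circ - \arcsin(R/2), \qquad S = \frac{1}{\sqrt{4-R^2}} .
\label{conic}
\end{equation}
It will serve as a standard of comparison for the others.

We can now express the mixing angles in these terms. We use the standard
parametrization, with $s_{ij} = \sin\theta_{ij}$ and
$c_{ij} = \cos\theta_{ij}$. By (I) and (II), ${\bf r}_0$ has positive
components along all three charged lepton vectors, so that
\[
{\bf r}_0 = c_{13}(c_{23}{\bf v}_\tau + s_{23}{\bf v}_\mu) + s_{13}{\bf v}_e .
\]
Complete ${\bf r}_0$ to an orthonormal triad with
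\[
{\bf L} = s_{23}{\bf v}_\tau - c_{23}{\bf v}_\mu, \qquad
{\bf M} = s_{13}(c_{23}{\bf v}_\tau + s_{23}{\bf v}_\mu) - c_{13}{\bf v}_e .
\]
By (\ref{masses}),
${\bf r}(m_\mu) = \cos\vartheta\,{\bf v}_\tau + \sin\vartheta\,{\bf v}_\mu$,
where
\[
\sin^2\vartheta = m_\mu/m_\tau, \qquad \vartheta = 14.114^\circ .
\]
Both ${\bf r}(m_\tau)$ and ${\bf r}(m_\mu)$ are then of the form
\[
c_{13}\cos\omega\ {\bf r}_0 + \sin\omega\ {\bf L} + s_{13}\cos\omega\ {\bf M},
\]
with $\omega = \omega_\tau = \theta_{23}$ and
$\omega = \omega_\mu = \theta_{23}-\vartheta$ respectively. The inequality
(\ref{obtuse}) for the scales $m_\tau, m_\mu, 0$ says that $\omega_\mu > 0$.
The radial co-ordinate of such a point, and its azimuth measured from
${\bf L}$ towards ${\bf M}$, are
\begin{equation}
R(\omega) = \frac{\sqrt{\tan^2\omega+s_{13}^2}}{\sqrt2\,c_{13}}, \qquad
\gamma(\omega) = \arctan(s_{13}\cot\omega).
\label{Rgamma}
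\end{equation}
We write $R_\tau, \gamma_\tau, \chi_\tau$ and $R_\mu, \gamma_\mu, \chi_\mu$
for the values at the two points.

In going from $\tau$ to $\mu$, both $\gamma$ and $\chi$ increase by less than
$90^\circ$, so they are measured in the same sense. The tangent at
${\bf r}_0$ therefore has azimuth $\beta = \psi-\chi_\tau+\gamma_\tau$ from
${\bf L}$, where $0 < \beta < 150^\circ$. The vector ${\bf v}_{\nu_1}$ of
(\ref{nutriad}) points towards decreasing azimuth, so that
${\bf v}_{\nu_1} = \sin\beta\,{\bf L} - \cos\beta\,{\bf M}$. Since
${\bf v}_e = s_{13}{\bf r}_0 - c_{13}{\bf M}$, we find
\begin{equation}
U_{e1} = c_{13}\cos\beta, \qquad
U_{\tau1} = s_{23}\sin\beta - s_{13}c_{23}\cos\beta .
\label{Ucolumn}
\end{equation}
Because $y/x$ and $z/y$ decrease with $\mu$, the components of ${\bf v}_e$
have the signs $(+,-,+)$, as do those of ${\bf v}_{\nu_1}$. Hence
$U_{e1} > 0$, and $\beta = \theta_{12}$. Comparing (\ref{Ucolumn}) with the
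standard form
$|U_{\tau1}| = |s_{12}s_{23} - c_{12}c_{23}s_{13}e^{i\delta}|$, we conclude
that {\it for every trajectory,}
\begin{equation}
\theta_{12} = \psi-\chi_\tau+\gamma_\tau = \psi-\chi_\mu+\gamma_\mu,
\qquad \delta = 0 .
\label{theta12}
\end{equation}
Reality of the state vectors would by itself have allowed $\delta = \pi$ as
well.

Let $\eta(R,\chi)$ be the invariant (\ref{eta}) evaluated at the point
(\ref{polar}). It must have the same value at $m_\tau$, at $m_\mu$ and at zero
scale, which gives
\begin{equation}
\eta\big(R_\tau,\ \psi-\theta_{12}+\gamma_\tau\big)
 = \eta\big(R_\mu,\ \psi-\theta_{12}+\gamma_\mu\big) = \eta_0(\psi).
\label{sumrule}
\end{equation}
These are two equations in which only $\psi$ is not an observable. They form
an exact sum rule for $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ and
$m_\mu/m_\tau$, with no input from the quarks. For example,
$\theta_{13} = 8.6^\circ$ and $\theta_{23} = 45^\circ$ give
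$\chi_\tau \approx 6.96^\circ$, $\eta \approx 0.29$ and
$\psi \approx 22.6^\circ$, and so $\theta_{12} \approx 24.1^\circ$.

Finally, we bound $\theta_{12}$ over the whole of the region
\begin{equation}
8^\circ \leq \theta_{13} \leq 9^\circ, \qquad
41^\circ \leq \theta_{23} \leq 52^\circ,
\label{box}
\end{equation}
which contains the $3\sigma$ ranges of both of the recent global fits
\cite{nufit,valencia}. The argument has four steps.

(i) The difference $\Delta = \chi_\mu-\chi_\tau = \gamma_\mu-\gamma_\tau$ is
fixed by the observables. It decreases with $\theta_{23}$, because
$|\partial\gamma/\partial\omega| = s_{13}/(\sin^2\omega+s_{13}^2\cos^2\omega)$
decreases with $\omega$. It increases with $\theta_{13}$, because
$\partial\gamma/\partial s_{13} = \cot\omega/(1+s_{13}^2\cot^2\omega)$
increases with $\cot\omega$ while $s_{13}\cot\omega < 1$. Its largest value
in (\ref{box}) is thus at $(\theta_{13},\theta_{23}) = (9^\circ,41^\circ)$,
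where it is $17.15^\circ - 10.20^\circ$. Hence $\Delta < 7^\circ$.

(ii) By (\ref{Rgamma}), $0.6286 < R_\tau < 0.924$ in (\ref{box}). The
condition $z = 1-2R_\tau\cos(60^\circ-\chi_\tau) > 0$ then gives
$\chi_\tau < 22.7^\circ$. With (i), the arc from $\tau$ to $\mu$ lies entirely
in $\chi < 30^\circ$.

(iii) Suppose that $\eta \geq 1$. On this arc $\chi$ is then at least the
value (\ref{conic}), so that $S \geq 1/\sqrt{4-R^2} > 1/2$. In radians,
\[
\Delta = \int_{R_\mu}^{R_\tau} S\,dR > \frac{R_\tau-R_\mu}{2} >
 \frac{\sqrt{\tan^2\omega_\tau+s_{13}^2}-\sqrt{\tan^2\omega_\mu+s_{13}^2}}
 {2\sqrt2} .
\]
The last expression decreases with $s_{13}$. It increases with $\theta_{23}$,
since the square root is convex in $\omega$. Its least value, again at
$(9^\circ,41^\circ)$, exceeds $0.124$, or $7.1^\circ$. This contradicts (i),
and so $\eta < 1$.

(iv) The whole trajectory therefore lies at smaller $\chi$ than the curve
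(\ref{conic}), and has $S < 1/\sqrt{4-R^2}$ throughout. Integrating from $0$
to $R_\mu$ and using (\ref{theta12}), we obtain
\begin{equation}
\theta_{12} < \gamma(\omega_\mu) + \arcsin\frac{R(\omega_\mu)}{2},
\qquad \omega_\mu = \theta_{23}-\vartheta .
\label{bound}
\end{equation}
Both terms increase with $\theta_{13}$, so we may put $\theta_{13} = 9^\circ$.
The first term decreases with $\omega_\mu$ and the second increases. Dividing
the range of $\omega_\mu$ into three, and taking each term at its larger end,
gives
\begin{center}
\begin{tabular}{c|ccc}
$\omega_\mu$ & $26.8^\circ$--$30^\circ$ & $30^\circ$--$34^\circ$ &
 $34^\circ$--$38^\circ$ \\ \hline
first term below & $17.3^\circ$ & $15.2^\circ$ & $13.1^\circ$ \\
second term below & $12.4^\circ$ & $14.4^\circ$ & $16.6^\circ$
\end{tabular}
\end{center}
Every column sums to less than $30^\circ$. Hence {\it any choice of $\eta$,
$k$ and $\mu_0$ which reproduces $m_\mu/m_\tau$ and satisfies (\ref{box})
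gives}
\begin{equation}
\sin^2\theta_{12} < \tfrac14 .
\label{quarter}
\end{equation}

The same steps show that each point of (\ref{box}) is reached by exactly one
choice of parameters. At fixed $R_\mu$ and $R_\tau$, the integral of $S$
between them is continuous and strictly increasing in $\eta$ on $(0,1]$. It
tends to zero with $\eta$, being less than $\psi$, and it exceeds $\Delta$ at
$\eta = 1$ by (iii). It thus equals $\Delta$ for just one $\eta < 1$. For this
$\eta$, the points at $R_\tau$ and $R_\mu$ form with ${\bf r}_0$ a triangle
having the required two sides and included angle, and so reproduce
$\theta_{13}$, $\theta_{23}$ and $\vartheta$. Equation (\ref{Phi}) at
$m_\tau$ and $m_\mu$ then fixes $k$ and $\mu_0$.

The measured value is $\sin^2\theta_{12} = 0.3039^{+0.0054}_{-0.0055}$, with a
$3\sigma$ lower limit of $0.2875$ \cite{nufit}, well above (\ref{quarter}).
The value $\delta = 0$ is disfavoured at $3.2\sigma$ for normal ordering in
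\cite{valencia}, although it remains inside the $3\sigma$ range of
\cite{nufit}.

It should be stressed that these are exact statements about the 1-loop
equation. The lightest masses and the vectors ${\bf v}_{\nu_1}$ and
${\bf v}_{\nu_2}$ involve scales below $m_\mu$, where it was argued in
\cite{updates} that higher loops become important. We have not computed these
corrections. The derivations of (\ref{ordering}) and (\ref{corner}) use only
(I) and (II), however, and so survive any correction to the trajectory which
preserves those two properties.

\vspace{1cm}

To sum up, the 1-loop rotation equation of the DSM is linear in the variables
(\ref{ABC}), and its complete solution is given by (\ref{param}),
(\ref{wsol}) and (\ref{musol}). The previous analytic solution is its small
angle limit. Every trajectory is convex, so that the observed asymmetry of the
CKM corner elements needs no tuning. The wrong ordering of $m_u$ and $m_d$ and
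the low solar angle are equally intrinsic to the equation. They cannot be
removed by refitting, and if the scheme is to account for them it must do so
through effects beyond the 1-loop equation.

\end{document}
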